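\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\eps}{\varepsilon}
\newcommand{\thr}{\vartheta}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\rR}{\mathrm R}
\newcommand{\rB}{\mathrm B}

\title{A Short Proof of the Codegree Threshold for Tight Hamilton Cycles
in Linearly Quasirandom 3-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $p\in(0,1)$, Shu determined the asymptotic minimum codegree
that forces a tight Hamilton cycle in a $(p,\mu)$-dense $3$-graph. We
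give a short proof of the full theorem that uses neither hypergraph
regularity nor absorption. We show that above the threshold there is a
linear-sized vertex set such that all edges meeting it lie in one tight
component. This follows from a lemma on red--blue colourings of the
complete graph. With this set in hand, the conditions of the Hamilton
framework theorem of Lang and Sanhueza-Matamala can be checked directly.
\end{abstract}

\section{Introduction}

\subsection{Background}

The extremal examples for many Tur\'an-type problems contain large
independent sets. Erd\H{o}s and S\'os~\cite{ES} asked how these problems
change when every linear-sized vertex set must contain its share of the
edges. The following version of their condition is known as uniform
density, or one-sided linear quasirandomness.

\begin{definition}[$(p,\mu)$-density]
For a $3$-graph $H$ on $n$ vertices, let $e_H(X,Y,Z)$ count the triples
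$(x,y,z)\in X\times Y\times Z$ with $xyz\in E(H)$. We call $H$
\emph{$(p,\mu)$-dense} if
\[
 e_H(X,Y,Z)\ge p|X||Y||Z|-\mu n^3
 \qquad\text{for all }X,Y,Z\subseteq V(H).
\]
\end{definition}

The same question makes sense for spanning subgraphs. A \emph{tight
cycle} is a cyclic sequence of distinct vertices in which any three
consecutive vertices form an edge. It is a \emph{tight Hamilton cycle} if
it uses every vertex. Write $N_H(x,y)=\{z:xyz\in E(H)\}$, and let the
\emph{minimum codegree} $\delta_2(H)$ be the least value of $|N_H(x,y)|$
over distinct $x,y$. For general $3$-graphs, R\"odl, Ruci\'nski and
Szemer\'edi~\cite{RRS} showed that the codegree threshold for a tight
Hamilton cycle is $(1/2+o(1))n$.

Lenz, Mubayi and Mycroft~\cite{LMM} began the study of Hamiltonicity in
$(p,\mu)$-dense hypergraphs with loose cycles. Ara\'ujo, Piga and
Schacht~\cite{APS} asked whether $(p,\mu)$-density and
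$\delta_2(H)\ge\alpha n$ yield a tight Hamilton cycle as soon as
$p,\alpha>1/4$; see also Han, Shu and Wang~\cite{HSW}. Three recent
papers show that the answer is no. Chen, Han and Liu~\cite{CHL} also
proved that $\alpha>1/3$ suffices for every $p>0$. Lin, Wang and
Zhou~\cite{LWZ} found the sharp bound on the diagonal $p=\alpha$.
Shu~\cite{Shu} determined the threshold for every $p$.

\subsection{Our results}

Throughout, $r:=1-p$. Let $p_\star:=1-1/\sqrt2\approx0.2929$, and let
$p_0\approx0.3177$ be the real root of $p=(1-p)^3$. Set
\[
 \thr_2(p):=\frac{r+4r^2-2r^3}{6},
 \qquad
 \thr_4(p):=\left(\frac{1-\sqrt{(4p-1)/3}}2\right)^2,
\]
and
\[
 \thr(p):=
 \begin{cases}
  1/3,&0<p\le p_\star,\\
  \thr_2(p),&p_\star<p\le p_0,\\
  r^2/2,&p_0<p\le1/3,\\
  \thr_4(p),&1/3<p<1.
 \end{cases}
\]
We give a new proof of the following theorem.

\begin{theorem}[Shu~\cite{Shu}]\label{thm:main}
Let $p\in(0,1)$.
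\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $\alpha>\thr(p)$ there are $\mu>0$ and $n_0$ such that
any $(p,\mu)$-dense $3$-graph $H$ on $n\ge n_0$ vertices with
$\delta_2(H)\ge\alpha n$ has a tight Hamilton cycle.
\item For all $\eps,\mu>0$ and all sufficiently large $n$, some
$(p,\mu)$-dense $3$-graph $H$ on $n$ vertices has
$\delta_2(H)\ge(\thr(p)-\eps)n$ and no tight Hamilton cycle.
\end{enumerate}
\end{theorem}

To our knowledge, the only earlier proof covering all $p$ is the one
in~\cite{Shu}. It is built on hypergraph regular slices and has two
halves. For $p>1/3$ it proves a connecting lemma and applies an
absorption theorem. For $p\le1/3$ it classifies the components of a
reduced system of pair-states, lifts one of them to the $3$-graph, and
applies the Hamilton framework theorem of Lang and
Sanhueza-Matamala~\cite{LS}.

We keep that general theorem and the sampling lemma that accompanies it,
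and use them for every $p$. Beyond these two results we need only the
regularity lemma for graphs and digraphs, Farkas' lemma and standard
concentration inequalities.

\subsection{Proof strategy}

The main step concerns colourings of pairs with just two colours.

\begin{lemma}[Two-colour lemma]\label{lem:two}
For $p\in(0,1)$ and $\alpha>\thr(p)$ there is $\eps>0$ such that the
following holds for all sufficiently large $n$. Let $H$ be a
$(p,\eps)$-dense $3$-graph on $n$ vertices with
$\delta_2(H)\ge\alpha n$. Suppose that the pairs of vertices are coloured
red and blue so that every edge of $H$ is a monochromatic triangle. Then,
for one of the two colours, at least $\eps n$ vertices lie only in pairs
of that colour.
\end{lemma}

\paragraph{From two colours to one component.}
Every way of splitting the tight components of $H$ into two families
gives such a colouring. So one of the two families contains all edges
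through some $\eps n$ vertices. By density, any three families with this
property have a common member. These families therefore form an
ultrafilter on a finite set, and one of them consists of a single
component $G$. Thus $G$ has a \emph{core}: a set of at least $\eps n$
vertices such that every edge meeting it belongs to $G$.

\paragraph{Using the core.}
A Hamilton framework has four requirements. Two of them, spanning and
consistency, are immediate from the core. Aperiodicity follows from a
short count. Finally, the core shows that the pairs not covered by $G$
have density at most $r+o(1)$ between any two large sets. This bound and
a median argument give a perfect fractional matching.

\paragraph{Ideas from earlier work.}
Colouring pairs by tight components, and combining graph regularity with
the framework theorem, is the approach of Lin, Wang and Zhou~\cite{LWZ}.
For $\alpha>1/3$, a linear-sized set of vertices seeing only one colour
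appears in Chen, Han and Liu~\cite{CHL}, who also deduce the density
bound~\eqref{eq:shadow} from it. The constructions are those of
Shu~\cite{Shu}, merged in pairs, and the idea of two roots goes back
to~\cite{APS}. We also take from~\cite{Shu} the weighted conditions (W1)
and (W2), the use of Goodman's identity, the convexity and product
estimates in case (II) of Lemma~\ref{lem:scalar}, and the multipliers
that produce $\thr_2$ in Lemma~\ref{lem:matching}. All of these steps are
proved in full below. What is new is the two-colour lemma over the whole
range, the ultrafilter step, and the direct argument for the fractional
matching.

\paragraph{Paper organisation.}
Section~\ref{sec:con} proves the lower bound. Section~\ref{sec:red}
reduces the upper bound to a local statement, and Section~\ref{sec:reg}
recalls two facts about regular pairs. Section~\ref{sec:local} derives
the local statement from the two-colour lemma, which is proved in
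Section~\ref{sec:two}. We write $a\ll b$ when $a$ is chosen sufficiently
small in terms of $b$ and all constants fixed before it.

\section{Constructions}\label{sec:con}

Two random constructions cover the four branches of $\thr$. Both are
checked with the following lemma.

\begin{lemma}[Concentration]\label{lem:conc}
Colour the pairs of an $n$-set red or blue independently, with
probabilities that may depend on the pair. Let $H$ be a $3$-graph in
which the presence of each triple is determined by the colours of its
three pairs. Suppose that all but $O(n^2)$ triples are edges with
probability at least $p$. Suppose also that each pair, conditioned on its
own colour, has expected codegree at least $\thr(p)n-O(1)$. Then, for
fixed $\eps,\mu>0$, with probability $1-o(1)$ the $3$-graph $H$ is
$(p,\mu)$-dense and $\delta_2(H)\ge(\thr(p)-\eps)n$.
\end{lemma}

\begin{proof}
Recolouring one pair changes $e_H(X,Y,Z)$ by at most $6n$. By McDiarmid's
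inequality~\cite{McD}, each of the $8^n$ density inequalities fails with
probability $e^{-\Omega(n^2)}$. Given the colour of $xy$, the events
$xyz\in E(H)$ are independent over $z$, so each codegree bound fails with
probability $e^{-\Omega(n)}$. Take a union bound.
\end{proof}

\subsection{The first two branches: a space barrier}

\begin{construction}\label{con:space}
Let $p\le p_0$ and put $m:=\max\{0,(1-2r^2)/(6r)\}$. Since $r>2/3$, we
have $m<1/36$. In an $n$-set, fix a set $S$ of $\lceil n/3\rceil-1$
vertices, and split it as $S=M\cup Y$ with $|M|=\lfloor mn\rfloor$.
Pairs meeting $Y$ are blue. Every other pair is independently red with
probability $r$ and blue otherwise. The edges are the red triangles and
the blue triangles that meet $S$.
\end{construction}

\begin{proposition}
Theorem~\ref{thm:main}\textup{(ii)} holds for $p\le p_0$.
\end{proposition}

\begin{proof}
In Construction~\ref{con:space}, a triple avoiding $Y$ is red with
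probability $r^3\ge p$, and a triple meeting $Y$ is blue with probability
at least $p$. A red pair is completed to an edge by each other vertex
outside $Y$ with probability $r^2$. A blue pair is completed by every
other vertex of $Y$, and by each other vertex of $M$ with probability at
least $p^2$. Up to $O(1)$, the expected codegrees are thus at least
\[
 r^2\Bigl(\frac23+m\Bigr)n
 \qquad\text{and}\qquad
 \Bigl(\frac13-(1-p^2)m\Bigr)n .
\]
If $p\le p_\star$, then $r^2\ge1/2$ and $m=0$, so both are at least
$n/3$. Otherwise both equal $\thr_2(p)n$. Hence Lemma~\ref{lem:conc}
applies.

Consecutive edges of a tight cycle share a pair, so all its edges have
the same colour. A red cycle misses $Y$. In a blue Hamilton cycle all $n$
edges would meet $S$, which is impossible because each vertex lies in
three of them and $3|S|<n$.
\end{proof}

\subsection{The last two branches: a barrier with two roots}

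\begin{construction}\label{con:roots}
If $p_0<p\le1/3$, put $k:=2$ and $\rho:=r$. If $p>1/3$, put $k:=1$ and
$\rho:=\sqrt{\thr_4(p)}$. In both cases $\thr(p)=\rho^2/k$. Split a set
$W$ of $n-2$ vertices into $k$ parts as equally as possible. Each pair
inside a part is independently red with probability $\rho$, and all
remaining pairs are blue. Add two roots $x_\rR$ and $x_\rB$. The edges
are the monochromatic triangles in $W$, the triples $x_\rR uv$ with
$uv\subseteq W$ red, the triples $x_\rB uv$ with $uv\subseteq W$ blue,
and all triples containing both roots.
\end{construction}

\begin{proposition}
Theorem~\ref{thm:main}\textup{(ii)} holds for $p>p_0$.
\end{proposition}

\begin{proof}
In Construction~\ref{con:roots}, a triple inside a part is an edge with
probability $1-3\rho(1-\rho)$. This equals $p$ if $k=1$, and equals
$1-3pr\ge p$ if $k=2$. When $k=2$, a triple in $W$ meeting both parts is
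an edge with probability $p$.

Next consider expected codegrees, divided by $n$ and up to $O(1/n)$. Red
pairs give $\rho^2/k$, pairs $x_\rR v$ with $v\in W$ give $\rho/k$, and
the pair of roots gives $1$. Blue pairs in $W$ and pairs $x_\rB v$ give
at least $(1-\rho)^2\ge\rho^2$ if $k=1$, and at least $p>1/4>r^2/2$ if
$k=2$. Hence Lemma~\ref{lem:conc} applies.

A tight Hamilton cycle would contain a segment
$x_\rR v_1\dots v_\ell x_\rB$ with $\ell\ge2$. The pair $v_1v_2$ is red,
and hence so is each pair $v_iv_{i+1}$ in turn. But $v_{\ell-1}v_\ell$
must be blue.
\end{proof}

\section{The upper-bound reduction}\label{sec:red}

A set of edges is \emph{tightly connected} if any two of them are joined
by a sequence of edges of the set in which consecutive edges share a
pair. The maximal tightly connected sets are the \emph{tight components}.
The \emph{shadow} $\partial G$ of a $3$-graph $G$ is the graph of pairs
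that lie in an edge of $G$. A \emph{perfect fractional matching} is a
non-negative weighting of the edges with total weight $1$ at every
vertex. A \emph{closed tight walk of order $\ell$} is a cyclic sequence
of $\ell$ vertices, with repetitions allowed, in which any three
consecutive vertices form an edge.

\begin{definition}[Hamilton framework~\cite{LS}]
A family $\cP$ of $s$-vertex $3$-graphs \emph{admits a Hamilton
framework} if each $H\in\cP$ can be assigned a tight component $\cF(H)$
so that
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item $\cF(H)$ covers every vertex of $H$;
\item $\cF(H)$ has a perfect fractional matching;
\item $\cF(H)$ has a closed tight walk of order $1$ modulo $3$;
\item $\cF(J-x)\cup\cF(J-y)$ is tightly connected whenever $x,y$ are
distinct vertices of a $3$-graph $J$ with $J-x,J-y\in\cP$.
\end{enumerate}
\end{definition}

We quote two general results. The first is the $3$-uniform case
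of~\cite[Theorem~3.5]{LS}.

\begin{theorem}[Lang and Sanhueza-Matamala]\label{thm:LS}
Let $s\ge6$, let $\cP$ be a family of $s$-vertex $3$-graphs that admits a
Hamilton framework, and let $n$ be sufficiently large. Suppose that every
$6$-set of vertices of an $n$-vertex $3$-graph $H$ lies in at least
$(1-s^{-2})\binom{n-6}{s-6}$ sets $S$ of size $s$ with $H[S]\in\cP$. Then
$H$ has a tight Hamilton cycle.
\end{theorem}

The second says that density~\cite[Lemma~8.1]{Lang} and
codegree~\cite[Lemma~4.3]{LS} survive random sampling.

\begin{lemma}[Lang; Lang and Sanhueza-Matamala]\label{lem:sample}
Let $p\in(0,1)$, $\nu>0$ and $\alpha>\alpha'>0$. For every sufficiently
large $s$ there are $\mu>0$ and $n_0$ with the following property. Let
$H$ be a $(p,\mu)$-dense $3$-graph on $n\ge n_0$ vertices with
$\delta_2(H)\ge\alpha n$. Then every $6$-set of vertices lies in at least
$(1-s^{-2})\binom{n-6}{s-6}$ sets $S$ of size $s$ such that $H[S]$ is
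$(p,\nu)$-dense and $\delta_2(H[S])\ge\alpha's$.
\end{lemma}

It therefore suffices to prove the following statement.

\begin{theorem}[Local theorem]\label{thm:local}
For $p\in(0,1)$ and $\alpha>\thr(p)$ there is $\mu>0$ such that, for all
sufficiently large $n$, the family of $(p,\mu)$-dense $n$-vertex
$3$-graphs with minimum codegree at least $\alpha n$ admits a Hamilton
framework.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}, assuming
Theorem~\ref{thm:local}]
Choose $\alpha'$ with $\thr(p)<\alpha'<\alpha$. By
Theorem~\ref{thm:local}, there is $\nu>0$ such that for all large $s$ the
family $\cP$ of $(p,\nu)$-dense $s$-vertex $3$-graphs with minimum
codegree at least $\alpha's$ admits a Hamilton framework. Fix such an $s$
that is also large enough for Lemma~\ref{lem:sample}, and take $\mu$ from
that lemma. Its conclusion is the hypothesis of Theorem~\ref{thm:LS}.
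\end{proof}

Since $\thr_2(p)-r^2/2=pr(1+2r)/6>0$, the assumption $\alpha>\thr(p)$
implies at least one of the following.
\begin{enumerate}[label=\textup{(\Roman*)},leftmargin=3em]
\item $\alpha>1/3$.
\item $p_\star<p\le1/3$ and $\alpha>r^2/2$.
\item $p>1/3$ and $\alpha>\thr_4(p)$.
\end{enumerate}
Note that $p>1/4$ in cases (II) and (III).

\section{Regularity tools}\label{sec:reg}

A set $P\subseteq X\times Y$ has \emph{density} $d(P):=|P|/(|X||Y|)$. It
is \emph{$\eta$-regular} if
\[
 \bigl||P\cap(X'\times Y')|-d(P)|X'||Y'|\bigr|\le\eta|X||Y|
 \qquad\text{for all }X'\subseteq X,\ Y'\subseteq Y.
\]
The complement and the transpose of an $\eta$-regular set are
$\eta$-regular. We use Szemer\'edi's lemma~\cite{Sz} in its standard form
for digraphs~\cite{AS}.

\begin{lemma}[Regularity lemma]\label{lem:reg}
For each $\eta>0$ there is $M$ such that the following holds whenever
$|V|\ge M$ and $D\subseteq V\times V$. There is a partition of $V$ into
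parts $V_1,\dots,V_t$ whose sizes differ by at most one, with
$1/\eta\le t\le M$, such that $D\cap(V_i\times V_j)$ is $\eta$-regular
for all but at most $\eta t^2$ ordered pairs $(i,j)$ with $i\ne j$.
\end{lemma}

Triangles can be counted even if only two of the three sides are regular.

\begin{lemma}[Counting lemma]\label{lem:count}
Let $Q\subseteq X\times X'$ be arbitrary, and let $P\subseteq X\times Y$
and $P'\subseteq X'\times Y$ be $\eta$-regular. Then at most
$\bigl(d(Q)d(P)d(P')+2\eta\bigr)|X||X'||Y|$ triples $(x,x',y)$ satisfy
$(x,x')\in Q$, $(x,y)\in P$ and $(x',y)\in P'$.
\end{lemma}

\begin{proof}
The count is
$\sum\mathbf1_Q(x,x')\mathbf1_P(x,y)\mathbf1_{P'}(x',y)$. For each fixed
$x$, replacing $\mathbf1_{P'}$ by $d(P')$ changes the sum over $x',y$ by
at most $\eta|X'||Y|$. Then, for each fixed $x'$, replacing $\mathbf1_P$
by $d(P)$ changes the sum over $x,y$ by at most $\eta|X||Y|$.
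\end{proof}

\section{The local Hamilton framework}\label{sec:local}

In this section we deduce Theorem~\ref{thm:local} from
Lemma~\ref{lem:two}. Fix $p$ and $\alpha>\thr(p)$, take $\eps$ from
Lemma~\ref{lem:two}, and let $1/n\ll\mu\ll\eps$. Let $H$ be a
$(p,\mu)$-dense $3$-graph on an $n$-set $V$ with
$\delta_2(H)\ge\alpha n$. Every pair of vertices lies in the shadow of
exactly one tight component, and that component contains every edge
through the pair.

\subsection{The core: (F1) and (F4)}

\begin{lemma}[Core]\label{lem:core}
There are a tight component $G$ and a set $Z$ of at least $\eps n$
vertices such that every edge of $H$ meeting $Z$ belongs to $G$.
\end{lemma}

\begin{proof}
For a family $\cS$ of tight components, let $Z(\cS)$ be the set of
vertices $v$ such that every edge through $v$ lies in a member of $\cS$.
Call $\cS$ \emph{large} if $|Z(\cS)|\ge\eps n$.

For every $\cS$, either $\cS$ or its complement is large. To see this,
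colour a pair red if its component is in $\cS$ and blue otherwise, and
apply Lemma~\ref{lem:two}. Moreover, any three large families
$\cS,\cS',\cS''$ have a common member. Indeed, since $\mu<p\eps^3$, some
edge meets each of $Z(\cS)$, $Z(\cS')$ and $Z(\cS'')$, and its component
lies in all three families.

Take an inclusion-minimal large family $\cS$, which is non-empty by the
second property. Suppose that it splits into non-empty families $\cS_1$
and $\cS_2$. Neither is large, so both of their complements are large.
But these two complements and $\cS$ have no common member. Hence
$\cS=\{G\}$ for some $G$, and we take $Z:=Z(\cS)$.
\end{proof}

Put $\cF(H):=G$. Every pair meeting $Z$ belongs to $\partial G$, which
gives (F1). It also shows that $G$ is unique, since two components with
cores would have a common pair in their shadows.

For (F4), let $Z$ and $Z'$ be cores for $J-x$ and $J-y$. Choose distinct
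vertices $z\in Z$ and $z'\in Z'$ outside $\{x,y\}$. The pair $zz'$ lies
in an edge of $\cF(J-x)$ and in an edge of $\cF(J-y)$, so the union of
these components is tightly connected.

\subsection{Fractional matching: (F2)}

Let $\Gamma$ be the graph of pairs not in $\partial G$, and put
$\xi:=\sqrt{\mu/\eps}$. An edge of $H$ has all three pairs in
$\partial G$ if it belongs to $G$, and all three in $\Gamma$ otherwise.
For graphs, $e(X,Y)$ counts the adjacent ordered pairs in $X\times Y$.
As $Z$ is a core, $e_H(X,Y,Z)\le e_{\partial G}(X,Y)|Z|$. Density
therefore gives, for all $X,Y\subseteq V$,
\begin{equation}\label{eq:shadow}
 e_{\partial G}(X,Y)\ge p|X||Y|-\xi^2n^2
 \qquad\text{and so}\qquad
 e_\Gamma(X,Y)\le r|X||Y|+\xi^2n^2 .
\end{equation}

\begin{lemma}[Fractional matching]\label{lem:matching}
The component $G$ has a perfect fractional matching.
\end{lemma}

\begin{proof}
Suppose not. Let $\gamma>0$ be small in terms of $p$ and $\alpha$. By the
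choice of $\mu$ we may assume that $\mu,\xi\ll\gamma$.

\smallskip\noindent\emph{Step 1: a space barrier.}
We find disjoint sets $X,S\subseteq V$ with $|X|\ge\gamma n$ and
$\sigma:=|S|/n\le1/3+2\gamma/\alpha$ such that
\begin{equation}\label{eq:barrier}
 xyz\in G\text{ and }x,y\in X\quad\Longrightarrow\quad z\in S.
\end{equation}
By Farkas' lemma, there is $w\colon V\to\mathbb R$ with $\sum_vw(v)<0$
whose sum on every edge of $G$ is non-negative. Scale $w$ so that its
minimum is $w(x_0)=-1$. Let $y_0$ be a neighbour of $x_0$ in $\partial G$
of least weight. Each $z\in N_H(x_0,y_0)$ is also such a neighbour, so
$2w(z)\ge w(y_0)+w(z)\ge1$. Thus at least $\alpha n$ vertices have weight
at least $1/2$.

Let $X$ consist of the $\lceil\gamma n\rceil$ lightest vertices, and let
$-m$ be the largest weight in $X$. Then
\[
 0>\sum_vw(v)\ge\frac{\alpha n}2-\max\{m,0\}\,n-|X|,
\]
so $m\ge\alpha/2-2\gamma\ge\alpha/3$. The set $S:=\{v:w(v)\ge2m\}$ is
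disjoint from $X$ and satisfies~\eqref{eq:barrier}. Summing the pointwise
bound $w\ge-m+3m\mathbf1_S-\mathbf1_X$ gives $3m|S|<mn+|X|$, and the
bound on $\sigma$ follows.

\smallskip\noindent\emph{Step 2: typical pairs.}
By~\eqref{eq:shadow}, for each $T\subseteq V$ at most $\xi n$ vertices
$v$ satisfy $|N_\Gamma(v)\cap T|>r|T|+\xi n$. Apply this to $T$ and then
to each set $N_\Gamma(x)\cap T$. It follows that all but at most
$6\xi n^2$ ordered pairs $(x,y)$ satisfy
\begin{equation}\label{eq:typical}
 |N_\Gamma(x)\cap N_\Gamma(y)\cap T|
 \le r|N_\Gamma(x)\cap T|+\xi n
 \le r^2|T|+2\xi n
\end{equation}
for all three sets $T\in\{X,S,V\setminus S\}$. Call these pairs
\emph{typical}.

\smallskip\noindent\emph{Step 3: the range $p>p_0$.}
By~\eqref{eq:barrier}, every edge of $H$ inside $X$ is a triangle of
$\Gamma$. Using~\eqref{eq:typical} and~\eqref{eq:shadow}, we get
\[
 p|X|^3-\mu n^3\le e_H(X,X,X)
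 \le e_\Gamma(X,X)\bigl(r^2|X|+2\xi n\bigr)+6\xi n^3
 \le r^3|X|^3+9\xi n^3 .
\]
If $p>p_0$, then $p>r^3$, and this is a contradiction.

\smallskip\noindent\emph{Step 4: the range $p\le p_0$.}
For $x\in X$ put $b(x):=|N_\Gamma(x)\cap S|/n$, and let $\beta$ be a
median of these values. Each of the sets
\[
 X^-:=\{x\in X:b(x)\le\beta\},\qquad X^+:=\{x\in X:b(x)\ge\beta\}
\]
has at least $\gamma n/2$ vertices.

Since $e_\Gamma(X^-,X^-)\ge e_H(X^-,X^-,X^-)/n>6\xi n^2$, some typical
pair $(x,y)$ in $X^-$ is an edge of $\Gamma$. For this pair
$N_H(x,y)\subseteq N_\Gamma(x)\cap N_\Gamma(y)$.
Applying~\eqref{eq:typical} to $V\setminus S$ and to $S$ gives
\begin{equation}\label{eq:low}
 \alpha\le r^2(1-\sigma)+r\beta+3\xi .
\end{equation}
By~\eqref{eq:shadow}, we also have $e_{\partial G}(X^+,X^+)>6\xi n^2$, so
some typical pair $(x,y)$ in $X^+$ is an edge of $\partial G$. For this
pair $N_H(x,y)\subseteq S\setminus(N_\Gamma(x)\cup N_\Gamma(y))$.
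Inclusion--exclusion and~\eqref{eq:typical} give
\begin{equation}\label{eq:high}
 \alpha\le\sigma-b(x)-b(y)+rb(x)+\xi\le\sigma-(1+p)\beta+\xi .
\end{equation}
In particular, $\alpha\le1/3+2\gamma/\alpha+\xi$. Adding $1+p$
times~\eqref{eq:low} to $r$ times~\eqref{eq:high} eliminates $\beta$:
\[
 2\alpha\le(1+p)r^2(1-\sigma)+r\sigma+6\xi
 =2\thr_2(p)+rp^2\Bigl(\sigma-\frac13\Bigr)+6\xi .
\]
Hence also $\alpha\le\thr_2(p)+\gamma/\alpha+3\xi$. For $p\le p_0$ the
value $\thr(p)$ is $1/3$ or $\thr_2(p)$, so one of these two bounds
contradicts $\alpha>\thr(p)$.
\end{proof}

\subsection{Aperiodicity: (F3)}

We use a labelling of pairs of the kind found in~\cite{KLP}
and~\cite{Shu}. The second case below also follows from the uniform
Tur\'an density of tight cycles~\cite{BCKMM}, but a direct argument is
short.

\begin{lemma}[Aperiodicity]\label{lem:aperiodic}
The component $G$ has a closed tight walk of order $1$ modulo $3$.
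\end{lemma}

\begin{proof}
Suppose not. A closed walk can be traversed twice, so every closed tight
walk in $G$ has order divisible by $3$. Form a digraph on the ordered
pairs $(x,y)$ with $xy\in\partial G$, with an arc $(x,y)\to(y,z)$
whenever $xyz\in G$. Its closed walks have length divisible by $3$. Each
arc lies in a directed triangle, and hence inside a strong component.

Fix a base point in each strong component, and let
$\varphi(x,y)\in\mathbb Z_3$ be the length of any walk from the base
point to $(x,y)$. This is well defined and increases by $1$ along each
arc. Put $\psi(x,y):=\varphi(y,x)-\varphi(x,y)$. Then
$\psi(y,x)=-\psi(x,y)$, and $\psi$ changes by $-2=1$ along each arc.
Consequently,
\begin{equation}\label{eq:label}
 xyz\in G\text{ and }\psi(x,y)=i
 \quad\Longrightarrow\quad
 \psi(x,z)=1-i\text{ and }\psi(y,z)=1+i .
\end{equation}
By (I)--(III), one of the following two cases applies.

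\smallskip\noindent\emph{Case 1: $\alpha>1/3$.}
Put $N_i(x):=\{y:xy\in\partial G,\ \psi(x,y)=i\}$. If $N_i(x)$ is
non-empty, then $|N_{1-i}(x)|\ge\alpha n$ by~\eqref{eq:label}. The map
$i\mapsto1-i$ swaps $0$ and $1$ and fixes $2$. So if $N_0(x)$ and
$N_2(x)$ were both non-empty, all three sets $N_i(x)$ would have more
than $n/3$ vertices, which is impossible.

Let $U:=\{x:N_2(x)\ne\varnothing\}$. By~\eqref{eq:label}, every edge of
$G$ can be written as $xyz$ with $\psi(x,y)=0$. Then $\psi(y,x)=0$ and
$\psi(z,x)=2$, so $x,y\notin U$ and $z\in U$. Hence neither $Z\cap U$ nor
$Z\setminus U$ contains an edge of $H$. One of these sets has at least
$\eps n/2$ vertices, contrary to density.

\smallskip\noindent\emph{Case 2: $p>1/4$.}
The label $\psi$ is defined on all ordered pairs of distinct vertices of
$Z$. Apply Lemma~\ref{lem:reg} with $\eta:=(p-1/4)/13$ to the digraph on
$Z$ formed by the pairs with label $1$. We obtain two parts $X,Y$ of size
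at least $\eps n/(2M)$ between which this digraph is $\eta$-regular in
both directions. Let
\[
 P_i:=\{(x,y)\in X\times Y:\psi(x,y)=i\},\qquad d_i:=d(P_i).
\]
Then $P_1$ and $P_2$ are $\eta$-regular, so $P_0$ is $2\eta$-regular.
Exchanging $X$ and $Y$ exchanges $d_1$ and $d_2$, so we may assume that
$d_1\le1/2$. Each product $d_{1-i}d_{1+i}$ equals $d_1^2$ or $d_0d_2$,
and is therefore at most $1/4$.

Let $Q_i\subseteq X\times X$ be the set of pairs with label $i$.
By~\eqref{eq:label} and Lemma~\ref{lem:count},
\[
 \frac{e_H(X,X,Y)}{|X|^2|Y|}
 \le\sum_{i\in\mathbb Z_3}\bigl(d(Q_i)\,d_{1-i}\,d_{1+i}+4\eta\bigr)
 \le\frac14+12\eta=p-\eta .
\]
As $\eta$ and $M$ depend only on $p$, this contradicts density for small
$\mu$.
\end{proof}

We have verified (F1)--(F4), so Theorem~\ref{thm:local} follows from
Lemma~\ref{lem:two}.

\section{Proof of the two-colour lemma}\label{sec:two}

Case (I) is a triangle count. Cases (II) and (III) reduce to the
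following statement about weighted complete graphs, whose proof we
postpone to Subsection~\ref{sec:scalar}.

\begin{lemma}[Weighted lemma]\label{lem:scalar}
Let $p$ and $\alpha$ satisfy \textup{(II)} or \textup{(III)}, and let $I$
be a finite set with $|I|\ge3$. Give each pair $ij$ of distinct elements
of $I$ non-negative weights $u^\rR_{ij}$ and $u^\rB_{ij}$ with sum $1$.
Then the following conditions, in which $c$ ranges over $\{\rR,\rB\}$,
cannot all hold.
\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=3.2em]
\item $\sum_cu^c_{ij}u^c_{ik}u^c_{jk}\ge p$ for all distinct $i,j,k$.
\item If $u^c_{ij}>0$, then
$\sum_{k\ne i,j}u^c_{ik}u^c_{jk}\ge\alpha|I|$.
\item For all $i$ and $c$ there is $j\ne i$ with $u^c_{ij}>0$.
\end{enumerate}
\end{lemma}

\subsection{Reduction to the weighted lemma}

\begin{proof}[Proof of Lemma~\ref{lem:two}, assuming
Lemma~\ref{lem:scalar}]
Suppose that the conclusion fails. If $vw$ has colour $c$, then $v$ is
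joined in colour $c$ to all of $N_H(v,w)$. Hence
\begin{equation}\label{eq:both}
 \text{all but at most $2\eps n$ vertices have degree at least
 $\alpha n$ in both colours.}
\end{equation}
In particular, $\alpha<1/2$.

\smallskip\noindent\emph{Case \textup{(I)}.}
We use Goodman's count~\cite{Goodman}. A triangle that is not
monochromatic has exactly two vertices at which the colours differ. So
the number of ordered monochromatic triangles is
\[
 n(n-1)(n-2)-3\sum_v\deg_\rR(v)\deg_\rB(v).
\]
By the codegree condition, this number is at least $\alpha n^2(n-1)$.
Together with~\eqref{eq:both}, this gives
$\alpha\le1-3(1-2\eps)\alpha(1-\alpha)+O(1/n)$. Thus
$3(1-2\eps)\alpha\le1+O(1/n)$, which is false for small $\eps$ and large
$n$.

\smallskip\noindent\emph{Cases \textup{(II)} and \textup{(III)}.}
Fix $0<\gamma<\alpha/10$ so that $p-4\gamma$ and $\alpha-4\gamma$ still
satisfy (II) or (III). Choose $\eta\ll1/\ell\ll\gamma$ with $\ell$ an
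integer, take $M$ from Lemma~\ref{lem:reg}, and let $1/n\ll\eps\ll1/M$.

Apply Lemma~\ref{lem:reg} to the red graph. For $i\ne j$, let $d^c_{ij}$
be the density of colour $c$ between $V_i$ and $V_j$, and put
$d^c_{ii}:=0$. Call $ij$ \emph{regular} if $i\ne j$ and the red pairs,
and hence also the blue pairs, form an $\eta$-regular subset of
$V_i\times V_j$. Call $i$ \emph{good} if $ij$ is regular for all but at
most $\sqrt\eta\,t$ indices $j\ne i$. At most $\sqrt\eta\,t$ indices are
not good. We claim that
\begin{align}
 \sum_cd^c_{ij}d^c_{ik}d^c_{jk}&\ge p-\gamma
   &&\text{if $ij$, $ik$ and $jk$ are regular},\label{eq:r1}\\
 \frac1t\sum_kd^c_{ik}d^c_{jk}&\ge\alpha-\gamma
   &&\text{if $i,j$ are good and $d^c_{ij}\ge\gamma$},\label{eq:r2}\\
 \frac1t\sum_kd^c_{ik}&\ge\alpha/3
   &&\text{for all $i$ and $c$}.\label{eq:r3}
\end{align}
Every edge of $H$ is a monochromatic triangle, so~\eqref{eq:r1} follows
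from density on $V_i,V_j,V_k$ and Lemma~\ref{lem:count}.

For~\eqref{eq:r2}, count the triangles $(x,y,z)$ of colour $c$ with
$x\in V_i$ and $y\in V_j$. There are at least
$d^c_{ij}|V_i||V_j|\alpha n$ of them. Both $ik$ and $jk$ are regular for
all but at most $2\sqrt\eta\,t+2\le3\sqrt\eta\,t$ indices $k$. So
Lemma~\ref{lem:count} gives
\[
 d^c_{ij}\,\alpha n\le\lceil n/t\rceil
 \Bigl(d^c_{ij}\sum_kd^c_{ik}d^c_{jk}+2\eta t+3\sqrt\eta\,t\Bigr),
\]
which implies~\eqref{eq:r2}. Finally, by~\eqref{eq:both}, at least half
of the vertices of $V_i$ have at least $\alpha n-|V_i|$ neighbours of
colour $c$ outside $V_i$. This gives~\eqref{eq:r3}.

Now sample $\ell$ indices from $\{1,\dots,t\}$ uniformly and
independently. Since $\eta\ll1/\ell$, with probability greater than $1/2$
they are distinct, good and pairwise regular. There are $O(\ell^2)$
averages in~\eqref{eq:r2} and~\eqref{eq:r3} in which $i$ and $j$ are
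sampled indices. Condition on these one or two indices. By Hoeffding's
inequality, the average over sampled $k$ falls more than $\gamma$ below
the average over all $k$ with probability at most $e^{-\gamma^2\ell}$.
Hence there is a set $I$ of $\ell$ good, pairwise regular indices on
which none of these averages drops by more than $\gamma$.

For distinct $i,j\in I$, obtain $u^c_{ij}$ from $d^c_{ij}$ by rounding
values below $\gamma$ to $0$ and values above $1-\gamma$ to $1$. No value
moves by more than $\gamma$, and $u^c_{ij}>0$ exactly when
$d^c_{ij}\ge\gamma$. So (W1) holds with $p-4\gamma$, and (W2) holds with
$\alpha-4\gamma$. Condition (W3) holds because
$\alpha/3-\gamma>\gamma$. This contradicts Lemma~\ref{lem:scalar}.
\end{proof}

\subsection{Proof of the weighted lemma}\label{sec:scalar}

In both cases we assume (W1)--(W3) and derive a contradiction.

\begin{proof}[Proof of Lemma~\ref{lem:scalar} in case \textup{(II)}]
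Here $1/4<p\le1/3$ and $r^2<1/2$. Say that a colour is \emph{pure} on a
pair if it has weight $1$ there. We first show that
\begin{equation}\label{eq:gap}
 0<u^c_{ij}\le\tfrac12
 \quad\Longrightarrow\quad
 u^c_{ij}\ge p\ \text{ and $c$ is pure on some pair}.
\end{equation}
Put $a:=u^c_{ij}$ and $f(x):=ax^2+(1-a)(1-x)^2$. By (W2), some $k$
satisfies
\[
 \tau:=\sqrt{u^c_{ik}u^c_{jk}}\ge\sqrt\alpha>\frac r{\sqrt2}>1-\sqrt p,
\]
where the last step uses $1+\sqrt p>\sqrt2$. By the AM--GM inequality,
$(1-u^c_{ik})(1-u^c_{jk})\le(1-\tau)^2$, so (W1) gives $f(\tau)\ge p$. If
$\tau\le1/2$, then $f(\tau)\le(1-\tau)^2<p$. Hence $\tau>1/2$. As $f$ is
convex and $f(1/2)=1/4<p$, we have $f\ge p$ on the whole interval
$[\tau,1]$. In particular $a=f(1)\ge p$, which is the first assertion
of~\eqref{eq:gap}. Moreover,
\[
 f(r)\le\frac{r^2+p^2}2=p+r^2-\frac12<p,
\]
so $\tau>r$. Thus $c$ has weight greater than $r$ on $ik$ or on $jk$. On
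that pair the other colour has weight less than $p$, and hence weight $0$
by the first assertion. This proves~\eqref{eq:gap}.

Next suppose that red is pure on $ij$ and blue is pure on $kl$. These
pairs are disjoint, since a triangle containing both would violate (W1).
Multiplying (W1) over the four triangles in $\{i,j,k,l\}$ gives
\[
 p^4\le\prod_{e\in\{ik,il,jk,jl\}}u^\rR_eu^\rB_e\le4^{-4},
\]
which is false. We may therefore assume that blue is pure on no pair.

Let $L$ be the graph of pairs with positive blue weight. By (W3), it has
no isolated vertices. By~\eqref{eq:gap} for blue, every edge of $L$ has
blue weight in $(1/2,1)$. By~\eqref{eq:gap} for red, these blue weights
are at most $r$, and red is pure on some pair. So $L$ is not complete. If
$ik,jk\in L$ and $ij\notin L$, then the sum in (W1) is
$u^\rR_{ik}u^\rR_{jk}<1/4$, which is impossible. Hence $L$ is a disjoint
union of at least two cliques. Applying (W2) in blue to an edge of the
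smallest clique gives $\alpha|I|\le r^2|I|/2$, contrary to (II).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scalar} in case \textup{(III)}]
Put $h_{ij}:=u^\rR_{ij}-u^\rB_{ij}\in[-1,1]$ and $q:=4p-1>1/3$. Then (W1)
reads
\begin{equation}\label{eq:bias}
 h_{ij}h_{ik}+h_{ij}h_{jk}+h_{ik}h_{jk}\ge q .
\end{equation}
The \emph{sign} of $ij$ is that of $h_{ij}$, with zero counted as
positive. Call $ij$ \emph{weak} if $|h_{ij}|\le1/3$, and \emph{strong}
otherwise. We use two facts.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No triangle has three weak pairs.
\item If both signs occur in a triangle, then the pair whose sign occurs
once is weak and the other two pairs are strong.
\end{enumerate}
Fact (a) is immediate from~\eqref{eq:bias}. For (b), let $x,y,z$ be the
three values of $|h|$, with $x$ on the pair whose sign occurs once. Then
$yz-x(y+z)\ge q$. So $y,z\ge yz>1/3$. Also $x\le1/3$, since otherwise
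$q\le yz-(y+z)/3\le yz/3\le1/3$.

Choose $ij$ with $|h_{ij}|$ minimum. For each $k\ne i,j$, the pairs $ik$
and $jk$ have the same sign. Otherwise, by (b), one of them would be weak
while $ij$ is strong.

This sign does not depend on $k$. Indeed, suppose that $ik,jk$ have the
sign opposite to that of $ij$, while $il,jl$ have the same sign as $ij$.
By (b), the pair $ij$ is weak and $ik,jk$ are strong. In the triangle
$ikl$ the pairs $ik$ and $il$ have different signs, so one of them is
weak, and it must be $il$. In the same way $jl$ is weak. Now $ijl$
contradicts (a).

Hence there is one colour $c$ such that $u^c_{ik}=(1-|h_{ik}|)/2$ and
$u^c_{jk}=(1-|h_{jk}|)/2$ for all $k\ne i,j$. Put
$x_k:=(|h_{ik}|+|h_{jk}|)/2$, so that $x_k\ge|h_{ij}|$.
By~\eqref{eq:bias} and AM--GM, $q\le2|h_{ij}|x_k+x_k^2\le3x_k^2$.
Therefore
\[
 u^c_{ik}u^c_{jk}\le\Bigl(\frac{1-x_k}2\Bigr)^2
 \le\Bigl(\frac{1-\sqrt{q/3}}2\Bigr)^2=\thr_4(p)<\alpha
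\]
for all $k\ne i,j$. Now (W2) forces $u^c_{ij}=0$, so $|h_{ij}|=1$. By
minimality, $|h|=1$ on every pair. Then $u^c_{ik}=0$ for all $k\ne i$,
contrary to (W3).
\end{proof}

This proves Lemma~\ref{lem:two}, and with it Theorems~\ref{thm:local}
and~\ref{thm:main}.

\section{Concluding remarks}

The two constructions correspond to the two main lemmas. In
Construction~\ref{con:roots} every vertex of $W$ sees both colours, which
is the situation excluded by Lemma~\ref{lem:two}. In
Construction~\ref{con:space}, taking $\sigma=1/3$ and $\beta=rm$ turns
the main terms of~\eqref{eq:low} and~\eqref{eq:high} into the red and
blue codegrees computed there.

The function $\thr_2$ is needed only in Step~4 of
Lemma~\ref{lem:matching}. The core, and with it (F1), (F3) and (F4),
requires only one of (I)--(III). Thus, for $p_\star<p\le p_0$ and
$r^2/2<\alpha\le\thr_2(p)$, the fractional matching is the only framework
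condition that can fail.

\begin{thebibliography}{99}

\bibitem{AS}
N.~Alon and A.~Shapira.
Testing subgraphs in directed graphs.
\emph{J. Comput. System Sci.}, 69:354--382, 2004.

\bibitem{APS}
P.~Ara\'ujo, S.~Piga and M.~Schacht.
Localized codegree conditions for tight Hamilton cycles in 3-uniform
hypergraphs.
\emph{SIAM J. Discrete Math.}, 36:147--169, 2022.

\bibitem{BCKMM}
M.~Buci\'c, J.~W. Cooper, D.~Kr\'al', S.~Mohr and D.~Munh\'a Correia.
Uniform Tur\'an density of cycles.
\emph{Trans. Amer. Math. Soc.}, 376:4765--4809, 2023.

\bibitem{CHL}
Y.~Chen, J.~Han and X.~Liu.
Tight Hamiltonian cycles in uniformly dense 3-graphs.
arXiv:2608.14338, 2026.

\bibitem{ES}
P.~Erd\H{o}s and V.~T. S\'os.
On Ramsey--Tur\'an type theorems for hypergraphs.
\emph{Combinatorica}, 2:289--295, 1982.

\bibitem{Goodman}
A.~W. Goodman.
On sets of acquaintances and strangers at any party.
\emph{Amer. Math. Monthly}, 66:778--783, 1959.

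\bibitem{HSW}
J.~Han, X.~Shu and G.~Wang.
Non-linear Hamilton cycles in linear quasi-random hypergraphs.
In \emph{Proceedings of the ACM--SIAM Symposium on Discrete Algorithms},
2021.

\bibitem{KLP}
N.~Kam\v{c}ev, S.~Letzter and A.~Pokrovskiy.
The Tur\'an density of tight cycles in three-uniform hypergraphs.
arXiv:2209.08134.

\bibitem{Lang}
R.~Lang.
Tiling dense hypergraphs.
arXiv:2308.12281.

\bibitem{LS}
R.~Lang and N.~Sanhueza-Matamala.
A hypergraph bandwidth theorem.
arXiv:2412.14891.

\bibitem{LMM}
J.~Lenz, D.~Mubayi and R.~Mycroft.
Hamilton cycles in quasirandom hypergraphs.
\emph{Random Structures Algorithms}, 49:363--378, 2016.

\bibitem{LWZ}
H.~Lin, G.~Wang and W.~Zhou.
Sharp diagonal thresholds for tight Hamilton cycles in uniformly dense
3-graphs.
arXiv:2607.23748, 2026.

\bibitem{McD}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University
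Press, 1989.

\bibitem{RRS}
V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi.
A Dirac-type theorem for 3-uniform hypergraphs.
\emph{Combin. Probab. Comput.}, 15:229--251, 2006.

\bibitem{Shu}
X.~Shu.
Tight Hamilton cycles in linearly quasirandom 3-graphs.
arXiv:2607.21568, 2026.

\bibitem{Sz}
E.~Szemer\'edi.
Regular partitions of graphs.
In \emph{Probl\`emes combinatoires et th\'eorie des graphes}, pages
399--401. CNRS, Paris, 1978.

\end{thebibliography}

\end{document}
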